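\documentclass[12pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Indeterminacy of Iterate Maps]{Indeterminacy of Iterate Maps via the Resultant Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iteration induces a rational map $\Phi_n:\ol{\rat}_d\dashrightarrow\ol{\rat}_{d^n}$
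between GIT compactifications of moduli spaces of rational maps. Kiwi and Nie proved
that $\Phi_n$ is indeterminate at the class of a semistable map exactly when the
$n$-th iterate of that map is undefined or is not semistable. We give a short proof,
uniform in $d$, $n$ and the ground field. It rests on two facts: the degenerate maps
form an irreducible hypersurface, and one of them has semistable iterates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix integers $d\ge2$ and $n\ge2$ and an algebraically closed field $k$, for instance
$k=\C$. Listing coefficients identifies the space $\Rat_d$ of degree $d$ rational maps
with the complement in $\P^{2d+1}$ of the resultant hypersurface $\Delta$. The points
of $\Delta$ are called \emph{degenerate maps}. DeMarco \cite[Theorem 0.2]{DeMarco05}
showed that the iterate $f^n\in\P^{2d^n+1}$ is defined precisely for $f$ outside a set
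$I(d)\subset\Delta$ which does not depend on $n$. We recall this set in
Section~\ref{iterates}.

Conjugacy classes in $\Rat_d$ form the moduli space $\rat_d$. Silverman
\cite{Silverman98} compactified it, using geometric invariant theory (GIT), by the
quotient $\ol{\rat}_d$ of the semistable locus $\Rat_d^{ss}\subset\P^{2d+1}$. The rule
$[f]\mapsto[f^n]$ is regular on $\rat_d$, so it determines a rational map
$\Phi_n:\ol{\rat}_d\dashrightarrow\ol{\rat}_{d^n}$. Write $I(\Phi_n)$ for the set of
points at which $\Phi_n$ is not regular. Following Kiwi and Nie \cite{KN}, let
$$\cU_n=\{f\in\Rat_d^{ss}\setminus I(d): f^n\notin\Rat_{d^n}^{ss}\}$$
be the set of \emph{$n$-unstable} maps.

The purpose of this paper is to give a short proof of the following result. For $k=\C$
it is the main theorem of \cite{KN}. For general $k$ it is due to Okuyama
\cite[Theorem 3]{Okuyama}.

\begin{introtheorem}\label{main}
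For every $f\in\Rat_d^{ss}$ the following are equivalent:
\begin{enumerate}
\item $[f]\in I(\Phi_n)$.
\item $f\in I(d)\cup\cU_n$.
\end{enumerate}
When $k=\C$, they are also equivalent to:
\begin{enumerate}
\item[(3)] The map $\Phi_n:\rat_d\to\ol{\rat}_{d^n}$ has no limit at $[f]$ in the
analytic topology.
\end{enumerate}
\end{introtheorem}

The problem goes back to DeMarco, who determined $I(\Phi_n)$ for $d=2$
\cite[Theorem 5.1]{DeMarco07}. She also proved that $\Phi_n$ is continuous at $[f]$
when $f^n$ is defined and stable \cite[Lemma 4.2]{DeMarco07}, and asked about the
converse. Nie \cite{Nie} settled the case of stable maps in $I(d)$ and some
$n$-unstable cases in even degree.

The difficulty is to show that (2) forces indeterminacy. Kiwi and Nie single out a
``bad hole'' of each $n$-unstable map and divide the problem according to its depth and
its orbit. In each case they construct, mostly by means of Berkovich dynamics, families
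through $f$ whose iterates have different limits. Okuyama recently gave a much simpler
argument, based on his theorem that the image of $\cU_n$ in $\ol{\rat}_d$ has dimension
at most $d-2$ \cite[Theorem 1(ii)]{Okuyama}. Thus the idea that the smallness of
$\cU_n$ can take the place of explicit families is already in his work. His dimension
estimates \cite[Sections 3--6]{Okuyama} still require a study of $n$-unstable maps.
It involves the depths of the holes under iteration, an inequality between depth and
local multiplicity at the bad hole, and a count of parameters in each stratum.

The point of the present proof is that no study of $n$-unstable maps is needed. Since
$\Delta$ is irreducible, it is enough to iterate a single degenerate map, and we take
one that induces a constant map of $\P^1$. The perturbations of $f$ are then supplied
by the next statement, in which $\ol{\rat}_{d^n}$ is embedded in a projective space
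$\P^r$ by invariants, as in Section~\ref{upper-bound}.

\begin{introtheorem}\label{perturbation}
There is a point $y_0\in\ol{\rat}_{d^n}$ such that, for every hyperplane $L\subset\P^r$
not containing $y_0$, the Zariski closure in $\P^{2d+1}$ of
$$Z_L=\{h\in\Rat_d:[h^n]\in L\}$$
contains $I(d)\cup\cU_n$. When $k=\C$, so does the closure in the analytic topology.
\end{introtheorem}

This leaves no possible value for $\Phi_n$ at the class of a map satisfying (2), because
$L$ can be chosen to miss any given point. Behind the argument is the classical
principle that a rational map on projective space, given by forms with no common factor,
is indeterminate at all their common zeros. The method does not produce the explicit
families with stable reduction constructed in \cite{KN}, nor the dimensions computed in
\cite{Okuyama}. Theorem~\ref{main} needs neither, and we use no result from these two
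papers.

\medskip
Section~\ref{background} recalls the definitions and the easy half of
Theorem~\ref{main}. Section~\ref{lower-bound} contains the proof of
Theorem~\ref{perturbation} and of the hard half. In Section~\ref{higher}, which is not
needed for the above, we show that the same proof applies to endomorphisms of complex
projective space of any dimension.

\section{Preliminaries}\label{background}

The material in this section is known, and we include the short proofs for
completeness. Section~\ref{git} recalls semistability, and Section~\ref{iterates}
recalls the set $I(d)$. In Section~\ref{upper-bound} we write $\Phi_n$ in coordinates.
From GIT we use the construction of the quotient, the finite generation of rings of
invariants, and the Hilbert--Mumford criterion; see \cite{MFK} and
\cite[Section 2]{Silverman98}.

\subsection{Semistable rational maps}\label{git}

Let $V_d$ be the vector space of pairs $F=(P,Q)$ of degree $d$ forms in $X,Y$, viewed as
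polynomial maps $k^2\to k^2$. Then $\P^{2d+1}=\P(V_d)$, and we call $F$ a \emph{lift}
of $f=[P:Q]$. Put $H_f=\gcd(P,Q)$. The zeros of $H_f$ in $\P^1$ are the \emph{holes} of
$f$, and the multiplicity of such a zero is its \emph{depth}. The \emph{induced map} is
$\hat f=[P/H_f:Q/H_f]$. Thus $\Delta$ is the set of maps with at least one hole.

The group $\SL_2$ acts on $V_d$ by $F\mapsto M\circ F\circ M^{-1}$. By an
\emph{invariant} we mean a homogeneous $\SL_2$-invariant polynomial of positive degree.
A point $f$ is \emph{semistable} if some invariant does not vanish at $f$. The resultant
is an invariant, so $\Rat_d\subset\Rat_d^{ss}$. By definition,
$$\ol{\rat}_d=\Proj k[V_d]^{\SL_2}.$$
The quotient morphism $\Rat_d^{ss}\to\ol{\rat}_d$ is written $f\mapsto[f]$. It sends
$\Rat_d$ onto the dense open set $\rat_d$.

We need only the following part of the numerical criterion for semistability.

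\begin{proposition}[{\cite[Proposition 2.2]{Silverman98}, \cite[Section 3]{DeMarco07}}]
\label{criterion}
Let $f\in\P^{2d+1}$. If every hole of $f$ has depth at most $d/2$ and no hole is fixed
by $\hat f$, then $f$ is semistable.
\end{proposition}

\begin{proof}
Suppose that $f=[P:Q]$ is not semistable. By the Hilbert--Mumford criterion, some
one-parameter subgroup of $\SL_2$ drives $(P,Q)$ to $0$ as $t\to0$. After a conjugation,
this subgroup is $\mathrm{diag}(t^a,t^{-a})$ with $a>0$. It multiplies the coefficient
of $X^{d-j}Y^j$ by $t^{a(2j+1-d)}$ in $P$, and by $t^{a(2j-1-d)}$ in $Q$. Hence
$j\ge d/2$ for every monomial of $P$, and $j\ge d/2+1$ for every monomial of $Q$. So
$[1:0]$ is a hole of depth at least $d/2$. If its depth equals $d/2$, then $Y$ divides
$Q/H_f$, and $\hat f$ fixes $[1:0]$.
\end{proof}

\subsection{Iterates of degenerate maps}\label{iterates}

For $F\in V_d$, let $F^n\in V_{d^n}$ be the $n$-fold composition, with no cancellation
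of common factors. Its coefficients are homogeneous polynomials of degree
$1+d+\dots+d^{n-1}$ in those of $F$. The induced map $\hat f$ is constant exactly when
$F=H\cdot v$, where $H$ is a nonzero form of degree $d$ and $v\in k^2\setminus\{0\}$.
In that case, by induction,
\begin{equation}\label{constant-iterate}
F^n=H(v)^{1+d+\dots+d^{n-2}}\,H^{d^{n-1}}\cdot v.
\end{equation}
DeMarco's locus is
$$I(d)=\{f\in\P^{2d+1}:\hat f\text{ is constant and its value is a hole of }f\}.$$

\begin{lemma}[{\cite[Lemma 2.2]{DeMarco05}}]\label{zero-iterate}
Let $F$ be a lift of $f\in\P^{2d+1}$. Then $F^n=0$ if and only if $f\in I(d)$.
\end{lemma}

\begin{proof}
If $\hat f$ is constant, this follows from \eqref{constant-iterate}. Otherwise the image
of $F:k^2\to k^2$ contains infinitely many lines through the origin. Then $F$ is
dominant, and so is $F^n$.
\end{proof}

For $f\notin I(d)$, the iterate $f^n\in\P^{2d^n+1}$ is the point with lift $F^n$.

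\subsection{Upper bound for \texorpdfstring{$I(\Phi_n)$}{the indeterminacy locus}}
\label{upper-bound}

Since $k[V_{d^n}]^{\SL_2}$ is finitely generated, there are invariants $s_0,\dots,s_r$
on $V_{d^n}$, all of the same degree, which embed $\ol{\rat}_{d^n}$ as a closed
subvariety of $\P^r$. Their common zeros in $\P(V_{d^n})$ are exactly the points that
are not semistable. Fix this embedding and put
$$\sigma_i(F)=s_i(F^n),\qquad F\in V_d,\quad 0\le i\le r.$$
Iteration commutes with conjugation, so the $\sigma_i$ are invariants on $V_d$ of a
common degree. If $f\notin I(d)$ and $f^n$ is semistable, then they do not all vanish at
$f$, and
\begin{equation}\label{coordinates}
[f^n]=[\sigma_0(f):\dots:\sigma_r(f)]\in\P^r.
\end{equation}
This applies in particular to every $f\in\Rat_d$. If instead $f\in I(d)\cup\cU_n$, then
$F^n$ is zero (Lemma~\ref{zero-iterate}) or is not semistable. Therefore
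\begin{equation}\label{vanishing}
\sigma_0=\dots=\sigma_r=0\quad\text{on }I(d)\cup\cU_n.
\end{equation}

The next statement is the easy half of Theorem~\ref{main}; compare
\cite[Lemma 4.2]{DeMarco07} and \cite[Section 2.2]{KN}.

\begin{proposition}\label{easy}
If $f\in\Rat_d^{ss}$ and $f\notin I(d)\cup\cU_n$, then $\Phi_n$ is regular at $[f]$.
\end{proposition}

\begin{proof}
Choose $j$ with $\sigma_j(f)\ne0$. By the definition of $\Proj$, the quotients
$\sigma_i/\sigma_j$ are regular functions on the neighborhood $\{\sigma_j\neq0\}$ of
$[f]$ in $\ol{\rat}_d$. They define a morphism from this neighborhood to $\P^r$. By
\eqref{coordinates}, it agrees with $\Phi_n$ at the points of $\rat_d$. These points are
dense, so it takes values in $\ol{\rat}_{d^n}$.
\end{proof}

\section{Lower bound for \texorpdfstring{$I(\Phi_n)$}{the indeterminacy locus}}
\label{lower-bound}

In this section we prove Theorems~\ref{perturbation} and~\ref{main}, after two lemmas
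about $\Delta$. The only property of $I(d)\cup\cU_n$ that enters is \eqref{vanishing}.

\subsection{The resultant hypersurface}

The first lemma is classical.

\begin{lemma}\label{irreducible}
The hypersurface $\Delta$ is irreducible.
\end{lemma}

\begin{proof}
It is the image of the morphism $\P^1\times\P^{2d-1}\to\P^{2d+1}$ which sends a linear
form $\ell$ and a pair $[P:Q]$ of forms of degree $d-1$ to $[\ell P:\ell Q]$.
\end{proof}

The computation in the second lemma also appears in \cite[Proposition 2.4]{Nie}, where
it serves another purpose.

\begin{lemma}\label{example}
There is a map $g\in\Delta\setminus I(d)$ such that $g^n$ is semistable.
\end{lemma}

\begin{proof}
Let $g$ have lift $H\cdot v$, where $H$ has $d$ distinct zeros in $\P^1$ and
$H(v)\ne0$. Then $g\in\Delta\setminus I(d)$. By \eqref{constant-iterate}, the holes of
$g^n$ are the zeros of $H$, and each has depth $d^{n-1}\le d^n/2$. The induced map of
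$g^n$ is the constant $[v]$, which is not a hole. So Proposition~\ref{criterion}, in
degree $d^n$, applies to $g^n$.
\end{proof}

\subsection{Proofs of Theorems~\ref{perturbation} and~\ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{perturbation}]
Take $g$ as in Lemma~\ref{example} and set $y_0=[g^n]$. Let $L=\{\sum c_ix_i=0\}$ be a
hyperplane not containing $y_0$, and put $\sigma=\sum c_i\sigma_i$. By
\eqref{coordinates},
$$\sigma(g)\ne0\qquad\text{and}\qquad Z_L=\{\sigma=0\}\setminus\Delta.$$
Let $f\in I(d)\cup\cU_n$. By \eqref{vanishing}, $f$ lies on the hypersurface
$\{\sigma=0\}\subset\P^{2d+1}$. Let $W$ be an irreducible component of this hypersurface
containing $f$.

Both $W$ and $\Delta$ are irreducible hypersurfaces, by Lemma~\ref{irreducible}. They
are distinct, since $g\in\Delta\setminus W$. Hence $W\not\subset\Delta$, and
$W\setminus\Delta$ is a nonempty Zariski open subset of $W$. Such a subset of an
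irreducible variety is Zariski dense, and when $k=\C$ it is also dense in the analytic
topology \cite[Theorem 2.33]{Mumford76}. As $W\setminus\Delta\subset Z_L$, the map $f$
lies in the closure of $Z_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (2) fails, then $\Phi_n$ is regular at $[f]$ by Proposition~\ref{easy}, so (1) and
(3) fail.

Now assume (2), and suppose that (1) or (3) fails. In the first case we use the Zariski
topology and let $y=\Phi_n([f])$. In the second we use the analytic topology and let $y$
be the limit of $\Phi_n$ at $[f]$. Choose a hyperplane $L\subset\P^r$ containing neither
$y$ nor $y_0$. Since $\P^r\setminus L$ is a neighborhood of $y$, there is an open
neighborhood $O$ of $[f]$ such that $\Phi_n(O\cap\rat_d)$ does not meet $L$. Then
$\{h\in\Rat_d^{ss}:[h]\in O\}$ is a neighborhood of $f$ in $\P^{2d+1}$ disjoint from
$Z_L$. This contradicts Theorem~\ref{perturbation}.
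\end{proof}

\begin{remark}
Let $k=\C$ and $f\in I(d)\cup\cU_n$. Given a finite set $E\subset\ol{\rat}_{d^n}$,
choose $L$ disjoint from $E\cup\{y_0\}$. By Theorem~\ref{perturbation} and compactness,
there are maps $f_j\in\Rat_d$ with $f_j\to f$ such that $[f_j^n]$ converges to a point
of $L$, hence to a point outside $E$. So the iterates of perturbations of $f$ have
infinitely many different limits in $\ol{\rat}_{d^n}$.
\end{remark}

\section{Endomorphisms of projective space}\label{higher}

In this section we extend Theorem~\ref{main} to $\P^N$, for $k=\C$ and any $N\ge1$. Let
$V_d$ now be the space of $(N+1)$-tuples of degree $d$ forms in $X_0,\dots,X_N$, with
$\SL_{N+1}$ acting by conjugation. The tuples with a common zero in $\P^N$ form a
hypersurface $\Delta\subset\P(V_d)$, defined by the resultant, which is an invariant
\cite[Chapter 13]{GKZ}. The complement of $\Delta$ is the space of degree $d$
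endomorphisms of $\P^N$. Its image $\mathrm{M}_d^N$ in
$\ol{\mathrm{M}}{}_d^N=\Proj\C[V_d]^{\SL_{N+1}}$ is their moduli space; see
\cite{Levy}. As in Section~\ref{upper-bound}, iteration gives a rational map
$$\Phi_n=[\sigma_0:\dots:\sigma_r]:
\ol{\mathrm{M}}{}_d^N\dashrightarrow\ol{\mathrm{M}}{}_{d^n}^N\subset\P^r,$$
which is regular on $\mathrm{M}_d^N$.

\begin{theorem}
Let $f\in\P(V_d)$ be semistable, with lift $F$. If $F^n\in V_{d^n}$ is nonzero and
semistable, then $\Phi_n$ is regular at $[f]$. Otherwise, the restriction of $\Phi_n$ to
$\mathrm{M}_d^N$ has no limit at $[f]$.
\end{theorem}

\begin{proof}
The $\sigma_i$ all vanish at $f$ exactly when $F^n$ is zero or is not semistable. So the
proof of Proposition~\ref{easy} and the proofs in Section~\ref{proofs} apply without
change, once we have the analogues of Lemmas~\ref{irreducible} and~\ref{example}.

Let $v=(1,0,\dots,0)$. Under the conjugation action, $\Delta$ is the image of the
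irreducible variety $\SL_{N+1}\times\P(\{G\in V_d:G(v)=0\})$. So $\Delta$ is
irreducible.

Next let $H=X_0^d+\dots+X_N^d$ and $G=H\cdot v$. Then $G$ represents a point of
$\Delta$, and $G^n=H^m\cdot v$ with $m=d^{n-1}$. A vector is semistable if and only if
the closure of its orbit does not contain $0$, so it suffices to bound the conjugates of
$G^n$ from below. For $M\in\SL_{N+1}(\C)$ we have
$$M\circ G^n\circ M^{-1}=K^m\cdot w,\qquad\text{where }K=H\circ M^{-1}\text{ and }w=Mv.$$
Measure forms and tuples of forms by their maximum norm on the unit sphere of
$\C^{N+1}$. The discriminant of degree $d$ forms is an invariant which does not vanish
at $H$, because $\{H=0\}$ is smooth. Hence $\|K\|\ge c$ for some $c>0$ independent of
$M$. Moreover, $1=K(w)\le\|K\|\,\|w\|^d$. Therefore
$$\|K^m\cdot w\|=\|K\|^m\|w\|\ge\|K\|^{m-1/d}\ge c^{m-1/d},$$
and $G^n$ is semistable.
\end{proof}

\end{document}
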